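\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cy}{\mathrm{cyc}}
\newcommand{\der}{\mathrm{Der}}
\newcommand{\Lm}{\Lambda}
\newcommand{\hD}{\widehat{\mathfrak{D}}}
\newcommand{\ol}{\overline}
\newcommand{\lgg}{\langle\!\langle}
\newcommand{\rgg}{\rangle\!\rangle}

\title{The noncommutative Mather--Yau theorem\\ for infinite dimensional Jacobi algebras}
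\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hua and Zhou proved that a potential on a finite quiver is determined up to right equivalence by its Jacobi algebra and its class in the $0$-th Hochschild homology, provided that the Jacobi algebra is finite dimensional. We determine exactly when this hypothesis can be removed. The theorem holds for every potential on a quiver without loops, for every Jacobi algebra that is finite over its center, and for every weighted-homogeneous potential. For an arbitrary potential, the right equivalence classes with the same two invariants form a finite quotient of an open subset of an affine space, whose dimension we compute, and a slight refinement of the Hochschild class is a complete invariant. We classify the quivers on which the theorem holds for all potentials. We also construct infinitely many non-isomorphic complete Ginzburg dg-algebras sharing one Jacobi algebra, of linear growth, and one Hochschild class.
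\end{abstract}

\section{Introduction}

The theorem of Mather and Yau \cite{MY} recovers an isolated hypersurface singularity from its Tyurina algebra. Its companion for right equivalence uses the Milnor algebra together with the class of the function (see \cite{GP}). Gaffney and Hauser \cite{GH} showed that the theorem can fail for non-isolated singularities. They also showed that it survives for a large class of them, and that it is restored in general if the Jacobi ideal is multiplied by the maximal ideal. The dividing line was studied further by Hauser and M\"uller \cite{HM}.

This paper treats the corresponding problem for quivers with potential. Let $k$ be an algebraically closed field of characteristic zero. Let $F$ be the complete path algebra of a finite quiver $Q$, with arrow ideal $\fm$, and let $\pi:F\to F_\cy=F/[F,F]^{cl}$ be the projection. A \emph{potential} is an element $\Phi\in\pi(\fm^2)$. Its cyclic derivatives generate a closed ideal $J(\Phi)$, and its \emph{Jacobi algebra} is $\Lm(\Phi)=F/J(\Phi)$. The potential has a class $[\Phi]$ in the $0$-th Hochschild homology $\Lm(\Phi)_\cy=F_\cy/\pi(J(\Phi))$. Two potentials are \emph{right equivalent} if a $kQ_0$-algebra automorphism of $F$ carries one to the other.

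The noncommutative Mather--Yau theorem of Hua and Zhou \cite[Theorem 3.5]{HZ} says that, over $\mathbb C$, a potential $\Phi$ of order $\geq3$ with $\dim\Lm(\Phi)<\infty$ is determined up to right equivalence by the pair $(\Lm(\Phi),[\Phi])$. Hua and Keller \cite{HK} proved an analytic version, again for finite dimensional Jacobi algebras. The proof in \cite{HZ} goes through finite determinacy. Hua and Zhou have recently shown that finite determinacy holds precisely when $\Lm(\Phi)_\cy$ is finite dimensional \cite{HZ26}, so that route is closed in general. Our first result removes the finiteness hypothesis in three large classes.

\begin{maintheorem}[Theorem \ref{thm:classes}]\label{A}
Let $\Phi,\Psi$ be potentials of order $\geq 3$ on a finite quiver $Q$. Assume one of the following:
\begin{enumerate}
\item[(a)] $Q$ has no loops or, more generally, the abelianization of $\Lm(\Phi)$ is finite dimensional;
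\item[(b)] $\Lm(\Phi)$ is a finitely generated module over its center;
\item[(c)] $\Phi$ is homogeneous for some positive integer weights of the arrows.
\end{enumerate}
Then $\Phi$ and $\Psi$ are right equivalent if and only if there is a $kQ_0$-algebra isomorphism $\gamma:\Lm(\Phi)\to\Lm(\Psi)$ with $\gamma_*[\Phi]=[\Psi]$. In case {\rm(c)} the condition on the classes may be omitted.
\end{maintheorem}

Each of (a) and (b) contains the theorem of Hua and Zhou. Case (a) covers all potentials on the quivers of cluster theory, and all finitely determined potentials. Case (b) covers the Jacobi algebras that arise as noncommutative crepant resolutions or as contraction algebras, whether or not the singularity is isolated.

Theorem \ref{A} follows from a classification valid for all potentials. Let $L$ be the set of loops of $Q$. A $kQ_0$-derivation $\xi$ of $F$ has a value at the origin $\xi(0)\in k^L$, formed by the constant terms of the elements $\xi(x)$, $x\in L$. For $J=J(\Phi)$ put
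\[
T(J)=\{\xi(0)\mid \xi(J)\subseteq J\},\qquad T(\Phi)=\{\xi(0)\mid \xi\Phi=0\}.
\]
These are the directions in which the Jacobi algebra, respectively the potential, can be translated. One has $T(\Phi)\subseteq T(J)$, and we call $\delta(\Phi)=\dim T(J)/T(\Phi)$ the \emph{defect} of $\Phi$. We write $\langle\Phi\rangle$ for the class of $\Phi$ in $\pi(\fm^2)/\pi(\fm J)$. It refines $[\Phi]$ by at most $|L|$ scalars.

\begin{maintheorem}[Theorem \ref{thm:main}]\label{B}
Let $\Phi$ be any potential on any finite quiver.
\begin{enumerate}
\item[(1)] The pair $(\Lm(\Phi),\langle\Phi\rangle)$ determines $\Phi$ up to right equivalence.
\item[(2)] The right equivalence classes of potentials $\Psi$ with $(\Lm(\Psi),[\Psi])\cong(\Lm(\Phi),[\Phi])$ are in bijection with the orbits of a finite group on a nonempty Zariski open subset of an affine space of dimension $\delta(\Phi)$.
\end{enumerate}
In particular, $(\Lm(\Phi),[\Phi])$ determines $\Phi$ if and only if $\delta(\Phi)=0$.
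\end{maintheorem}

The defect can be positive, and we can say exactly on which quivers this happens. A cycle is \emph{simple} if it has positive length and visits no node twice. Loops are simple cycles.

\begin{maintheorem}[Theorem \ref{thm:quivers}]\label{C}
Every potential $\Phi$ on $Q$ is determined up to right equivalence by $(\Lm(\Phi),[\Phi])$ if and only if no loop of $Q$ shares a node with another simple cycle. On every other quiver there is a polynomial counterexample of order $\geq3$.
\end{maintheorem}

Hua and Zhou deduced from their theorem that $(\Lm(\Phi),[\Phi])$ determines the complete Ginzburg dg-algebra $\hD(Q,\Phi)$ when $\dim\Lm(\Phi)<\infty$ \cite[Theorem 4.3]{HZ}. Isomorphism of Ginzburg dg-algebras is weaker than right equivalence, so one may hope that this consequence holds without any hypothesis. It does not, even for Jacobi algebras of the slowest possible unbounded growth.

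\begin{maintheorem}[Corollary \ref{cor:ginzburg}, Theorem \ref{thm:ginzburg}]\label{D}
If $\delta(\Phi)=0$, then $(\Lm(\Phi),[\Phi])$ determines $\hD(Q,\Phi)$. On the other hand, there is a family of polynomial potentials of order $3$ with the same Jacobi algebra $\Lm$ and the same class in $\Lm_\cy$, such that $\dim\Lm/\fm^n\Lm=O(n)$ and the complete Ginzburg dg-algebras fall into infinitely many isomorphism classes.
\end{maintheorem}

We now describe the proofs. As in \cite{MY,GH,HZ}, two potentials with the same Jacobi ideal are joined by a line, and Mather's lemma on orbits \cite{Ma} is applied to their jets. We do this for jets of every order and pass to the limit by a Mittag-Leffler argument, which replaces finite determinacy. The bootstrapping step \cite[Proposition 3.13]{HZ} is false in general, and we identify its failure with $T(J)/T(\Phi)$. The automorphisms of the Jacobi algebra act on the remaining parameters through a finite group, so these parameters are true moduli. For case (b) of Theorem \ref{A} we show that a connected Jacobi algebra that is finite over its center and can be translated is a power series ring over a complete preprojective algebra. The use of $\fm J$, and the idea of producing counterexamples with a unit $1+x$ in an extra variable, come from the commutative theory of \cite{GH}.

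Section \ref{sec:pre} fixes the notation and collects some lemmas. Theorems \ref{A} and \ref{B} are proved in Section \ref{sec:MY}, Theorem \ref{C} in Section \ref{sec:quivers}, and Theorem \ref{D} in Section \ref{sec:ginzburg}.

\section{Preliminaries}\label{sec:pre}

Throughout, $k$ is an algebraically closed field of characteristic zero and $Q=(Q_0,Q_1,s,t)$ is a finite quiver with set of loops $L$. We put $l=kQ_0=\bigoplus_i ke_i$.

\subsection{Complete Jacobi algebras}

The path $ab$ is $a$ followed by $b$. The complete path algebra $F$ carries the $\fm$-adic topology, and $F_\cy$ consists of the formal linear combinations of cycles up to rotation. These spaces are pseudocompact. We use freely the standard fact that a continuous linear map of pseudocompact vector spaces sends closed subspaces to closed subspaces. Thus finite sums of closed subspaces are closed. For a closed ideal $J$, the spaces
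\[
\fm J=\sum_{a\in Q_1}aJ,\qquad J\fm=\sum_{a\in Q_1}Ja,\qquad \pi(J),\qquad \pi(\fm J)=\pi(J\fm)
\]
are closed. The ideal \emph{generated} by a set will always mean the closed ideal.

Let $\cP=\pi(\fm^2)$ be the space of potentials. A potential has \emph{order $\geq n$} if it lies in $\pi(\fm^n)$. The cyclic derivative $D_a:F_\cy\to e_{t(a)}Fe_{s(a)}$ is the continuous linear map with $D_a\pi(w)=\sum_{w=uav}vu$ for every cycle $w$. The Jacobi ideal $J(\Phi)\subseteq\fm$ of $\Phi\in\cP$ is generated by the $D_a\Phi$, $a\in Q_1$.

The ideal $\fm$ is the Jacobson radical of $F$. Hence $\fm/J$ is the radical of $F/J$ for any closed ideal $J\subseteq\fm$, and isomorphisms between such quotients are automatically continuous. Let $\cG$ be the group of $l$-algebra automorphisms of $F$. Any choice of elements $H(a)\in e_{s(a)}\fm e_{t(a)}$ defines a continuous $l$-algebra endomorphism $H$, and $H\in\cG$ if and only if $H$ is invertible on $\fm/\fm^2$ (see \cite[Section 2.4]{HZ}). By the chain rule (\cite[Proposition 3.7]{DWZ}, \cite[Proposition 3.3]{HZ}),
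\begin{equation}\label{eq:chain}
J(H\Phi)=H(J(\Phi))\qquad (H\in\cG,\ \Phi\in\cP).
\end{equation}

\subsection{Derivations}

Let $\der$ be the space of derivations of $F$ that vanish on $l$. They satisfy $\xi(\fm^n)\subseteq\fm^{n-1}$, so they are continuous, and they correspond to arbitrary choices of $\xi(a)\in e_{s(a)}Fe_{t(a)}$. It follows that every $l$-derivation of a Jacobi algebra lifts to $\der$. For $x\in L$, the $x$-coordinate of $\xi(0)\in k^L$ is the coefficient of $e_{s(x)}$ in $\xi(x)$. We put
\[
\der^+=\{\xi\in\der\mid \xi(0)=0\}=\{\xi\in\der\mid\xi(\fm)\subseteq\fm\}.
\]
Derivations act on $F_\cy$. The first part of the next lemma is in \cite{HZ,HZ26}.

\begin{lemma}\label{lem:der}
Let $\Phi\in\cP$ and $J=J(\Phi)$.
\begin{enumerate}
\item[(1)] $\der\cdot\Phi=\pi(J)$ and $\der^+\cdot\Phi=\pi(\fm J)$.
\item[(2)] $D_a(\xi\Phi)-\xi(D_a\Phi)\in J$ for all $\xi\in\der$ and $a\in Q_1$.
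\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Leibniz rule gives $\xi\Phi=\sum_a\pi(\xi(a)D_a\Phi)$, which proves the inclusions $\subseteq$. The left hand sides are closed. They are dense in the right hand sides because $\pi(u\,D_a\Phi\,v)=\pi(vu\,D_a\Phi)$.

(2) For a cycle $w=b_1\cdots b_n$ we have $\xi(w)=\sum_jb_1\cdots\xi(b_j)\cdots b_n$. In the $j$-th summand, $D_a$ removes either a letter $b_i=a$ with $i\neq j$, or a letter $a$ inside $\xi(b_j)$. Let $\xi(b)_{p}$ be the coefficient of the path $p$ in $\xi(b)$. By linearity and continuity,
\[
D_a(\xi\Phi)=\xi(D_a\Phi)+\sum_{b\in Q_1}\sum_{u,v}\xi(b)_{uav}\;v\,(D_b\Phi)\,u,
\]
where $u,v$ run over paths. The last sum converges in $J$.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $I\subseteq\fm$ be an ideal of finite codimension in $F$. If $\xi\in\der$ preserves $I$, then $\xi(0)=0$.
\end{lemma}

\begin{proof}
Let $x$ be a loop at $i$, and write $\xi(x)\equiv ce_i \bmod\fm$. The radical $\fm/I$ of $F/I$ is nilpotent, so $x^n\in I$ for some $n\geq 1$. Then $\xi^n(x^n)\in I\subseteq\fm$. By the Leibniz rule, $\xi^n(x^n)\equiv n!\,c^ne_i\bmod\fm$. Hence $c=0$.
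\end{proof}

\subsection{Two lemmas on automorphisms}

\begin{lemma}[Lifting]\label{lem:lift}
Let $J,J'\subseteq\fm$ be closed ideals. Every $l$-algebra isomorphism $\gamma:F/J\to F/J'$ is induced by some $H\in\cG$ with $H(J)=J'$. The isomorphism
\[
\gamma_\sharp:\cP/\pi(\fm J)\to\cP/\pi(\fm J')
\]
induced by $H$ depends only on $\gamma$.
\end{lemma}

\begin{proof}
Choose lifts $H_0(a)\in e_{s(a)}\fm e_{t(a)}$ of the elements $\gamma(a)$. Let $E=\fm/\fm^2$, and let $N,N'\subseteq E$ be the images of $J,J'$. The linear part $M_0$ of $H_0$ maps $N$ into $N'$ and induces an isomorphism $E/N\to E/N'$. Since $l$-bimodules are semisimple, $N\cong N'$ and $N$ has a complement in $E$. Let $M:E\to E$ agree with $M_0$ on this complement and restrict to a bimodule isomorphism $N\to N'$. Then $M$ is invertible and $M-M_0$ takes values in $N'$. Adding suitable elements of $e_{s(a)}J'e_{t(a)}$ to the $H_0(a)$ gives a lift $H$ of $\gamma$ with linear part $M$. So $H\in\cG$, and $H^{-1}(J')=J$ because $\gamma$ is injective.

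Two lifts $H,H'$ agree modulo $J'$ on the arrows. By telescoping, $H(w)-H'(w)\in\fm J'+J'\fm$ for every path $w$ of length $\geq2$. Hence $H-H'$ maps $\cP$ into the closed subspace $\pi(\fm J')$.
\end{proof}

For $n\geq1$, let $\cG^n$ be the group of $l$-algebra automorphisms of $F/\fm^{n+1}$. It is a linear algebraic group. It is irreducible, being open in the vector space $\bigoplus_ae_{s(a)}(\fm/\fm^{n+1})e_{t(a)}$, and its Lie algebra is the image of $\der^+$. The kernel of $\cG^n\to\cG^1$ is unipotent, and $\cG=\varprojlim\cG^n$. The group $\cG^n$ acts linearly on the jet space $\cP^n=\cP/\pi(\fm^{n+1})$. We write $\Phi^{(n)}$ for the image of $\Phi$ in $\cP^n$.

\begin{lemma}[Passage to the limit]\label{lem:limit}
For each $n\geq 1$, let $X_n\subseteq\cG^n$ be a left coset of a closed subgroup, and suppose that $X_{n+1}$ maps into $X_n$. Then $\varprojlim X_n$ is nonempty, and its image in each $\cG^n$ is closed.
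\end{lemma}

\begin{proof}
Homomorphisms of algebraic groups have closed images. So the images in $\cG^n$ of the $X_m$, $m\geq n$, form a decreasing sequence of nonempty closed subsets. It stabilizes at some $Y_n$, and the maps $Y_{n+1}\to Y_n$ are surjective. Therefore $\varprojlim X_m=\varprojlim Y_m$ maps onto $Y_n$.
\end{proof}

\section{Noncommutative Mather--Yau theorem for arbitrary potentials}\label{sec:MY}

\subsection{Statement of the theorems}

\begin{definition}
Two potentials $\Phi,\Psi\in\cP$ are \emph{Jacobi equivalent} if there is an $l$-algebra isomorphism $\gamma:\Lm(\Phi)\to\Lm(\Psi)$ with $\gamma_*[\Phi]=[\Psi]$. We say that $\Phi$ has the \emph{Mather--Yau property} if every potential Jacobi equivalent to $\Phi$ is right equivalent to $\Phi$.
\end{definition}

By \eqref{eq:chain}, right equivalent potentials are Jacobi equivalent. The spaces $T(J)$ and $T(\Phi)$, the defect $\delta(\Phi)$ and the class $\langle\Phi\rangle$ were defined in the introduction. By Lemma \ref{lem:der}(2), a derivation that kills $\Phi$ preserves $J=J(\Phi)$, so indeed $T(\Phi)\subseteq T(J)$.

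\begin{theorem}\label{thm:main}
Let $\Phi$ be a potential on a finite quiver $Q$.
\begin{enumerate}
\item[(1)] A potential $\Psi$ is right equivalent to $\Phi$ if and only if there is an $l$-algebra isomorphism $\gamma:\Lm(\Phi)\to\Lm(\Psi)$ with $\gamma_\sharp\langle\Phi\rangle=\langle\Psi\rangle$.
\item[(2)] There are an affine space $\mathcal A$ of dimension $\delta(\Phi)$, a finite group $\Pi$ of affine transformations of $\mathcal A$, and a nonempty $\Pi$-stable Zariski open subset $\Omega\subseteq\mathcal A$, such that $\Omega/\Pi$ is in bijection with the set of right equivalence classes of potentials Jacobi equivalent to $\Phi$.
\end{enumerate}
Thus $\Phi$ has the Mather--Yau property if and only if $\delta(\Phi)=0$. Otherwise its Jacobi equivalence class contains infinitely many right equivalence classes.
\end{theorem}

\begin{theorem}\label{thm:classes}
A potential $\Phi$ has defect zero, and hence the Mather--Yau property, in each of the following cases:
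\begin{enumerate}
\item[(a)] the quotient of $\Lm(\Phi)$ by the ideal generated by all commutators is finite dimensional, as it is when $Q$ has no loops;
\item[(b)] $\Phi$ has order $\geq3$ and $\Lm(\Phi)$ is a finitely generated module over its center;
\item[(c)] $J(\Phi)$ is generated by elements that are homogeneous for some positive integer weights of the arrows.
\end{enumerate}
In case {\rm(c)}, every potential whose Jacobi algebra is isomorphic to $\Lm(\Phi)$ as an $l$-algebra is right equivalent to $\Phi$.
\end{theorem}

The proofs occupy the rest of this section.

\begin{remark}
Neither assumption on $k$ can be dropped, even without loops. Let $Q$ be an oriented triangle with cycle $w=abc$. Potentials are power series in $w$, and automorphisms act on them by substitutions $w\mapsto \mu w+\cdots$ with $\mu\neq0$. Over $\mathbb R$, consider $w^2$ and $-w^2$. In characteristic $p$, consider $w^p+w^{p+1}$ and $w^p+\lambda w^{p+1}$ with $\lambda\neq0,1$. In both cases the two potentials have the same Jacobi ideal $J$ and differ by an element of $\pi(\fm J)$. A right equivalence would require $\mu^2=-1$ in the first case, and $\mu^p=1$, $\mu^{p+1}=\lambda$ in the second.
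\end{remark}

\subsection{Potentials with a given Jacobi ideal}

Fix a potential $\Phi$, let $J=J(\Phi)$, and put
\begin{gather*}
V=\{\Theta\in\cP\mid J(\Theta)\subseteq J\},\qquad U=\{\Theta\in\cP\mid J(\Theta)=J\},\\
K=V\cap\pi(J),\qquad K^+=V\cap\pi(\fm J),\qquad \ol J=J/(\fm J+J\fm).
\end{gather*}
Then $V$ is a linear subspace of $\cP$. By \eqref{eq:chain}, the group $\cG_J=\{H\in\cG\mid H(J)=J\}$ preserves $V$, $U$, $K$ and $K^+$.

\begin{lemma}\label{lem:open}
An element $\Theta\in V$ lies in $U$ if and only if the $D_a\Theta$ span $\ol J$. Consequently $U$ meets every finite dimensional affine subspace of $V$ in a Zariski open subset.
\end{lemma}

\begin{proof}
The subspace $\sum_akD_a\Theta+\fm J+J\fm$ is a closed ideal containing the $D_a\Theta$. So it equals $J$ if $\Theta\in U$. Conversely, if $J=J(\Theta)+\fm J+J\fm$, then iteration gives $J\subseteq J(\Theta)+\fm^n$ for all $n$, whence $J=J(\Theta)$. The space $\ol J$ is finite dimensional because $\Phi\in U$, so spanning it is an open condition.
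\end{proof}

\begin{prop}\label{prop:line}
If $\Psi_0,\Psi_1\in U$ and $\Psi_1-\Psi_0\in\pi(\fm J)$, then $\Psi_0$ and $\Psi_1$ are right equivalent.
\end{prop}

\begin{proof}
Let $\Psi_\lambda=\Psi_0+\lambda(\Psi_1-\Psi_0)$. By Lemma \ref{lem:open}, $C=\{\lambda\in k\mid\Psi_\lambda\in U\}$ is an open subset of the affine line containing $0$ and $1$. Fix $n$. Let $N\subseteq\cP^n$ be the image of $\pi(\fm J)$, and let $d=\dim N$. Consider the morphism
\[
f:\cG^n\times C\to\cP^n,\qquad (g,\lambda)\mapsto g\Psi_\lambda^{(n)}.
\]
By Lemma \ref{lem:der}(1), the differential at $g$ of the orbit map $f(-,\lambda)$ has image $gN$. The derivative in the direction of $\lambda$ is $g(\Psi_1-\Psi_0)^{(n)}$, which also lies in $gN$. So $f$ and all the $f(-,\lambda)$ have constant rank $d$.

By generic smoothness, the closure $Y$ of the image of $f$ has dimension $d$, and so does each orbit $\cG^n\Psi_\lambda^{(n)}$ with $\lambda\in C$. Since $Y$ is irreducible and orbits are locally closed, these orbits are open and dense in $Y$. Hence they coincide.

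It follows that $X_n=\{g\in\cG^n\mid g\Psi_0^{(n)}=\Psi_1^{(n)}\}$ is nonempty. It is a left coset of the stabilizer of $\Psi_0^{(n)}$. By Lemma \ref{lem:limit} there is an element $H\in\varprojlim X_n\subseteq\cG$, and $H\Psi_0=\Psi_1$.
\end{proof}

The next result says that the converse holds up to a finite ambiguity.

\begin{prop}\label{prop:finite}
The group $\cG_J$ acts on $V/K^+$ through a finite quotient.
\end{prop}

\begin{proof}
Since $J$ is closed, $\cG_J$ is the inverse limit of the stabilizers in $\cG^n$ of the images of $J$. By Lemma \ref{lem:limit}, its image $S_n\subseteq\cG^n$ is a closed subgroup. The kernel of the surjection $S_n\to S_1$ is unipotent, hence connected in characteristic zero. So the identity component $S_n^\circ$ is the preimage of $S_1^\circ$. Let $\cG_J^\circ\subseteq\cG_J$ be the preimage of $S_1^\circ$. It is a normal subgroup of finite index, and it maps into $S_n^\circ$ for every $n$.

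Let $V_n,N_n\subseteq\cP^n$ be the images of $V$ and $\pi(\fm J)$. Both are stable under $S_n$. For $\Theta\in V$ we have $\der^+\cdot\Theta=\pi(\fm J(\Theta))\subseteq\pi(\fm J)$. So the Lie algebra of $S_n$ acts by zero on $(V_n+N_n)/N_n$, and $S_n^\circ$ acts trivially there. For $H\in\cG_J^\circ$ and $\Theta\in V$ we get
\[
H\Theta-\Theta\in V\cap\bigcap_n\big(\pi(\fm J)+\pi(\fm^{n+1})\big)=K^+.\qedhere
\]
\end{proof}

\begin{prop}[The obstruction to bootstrapping]\label{prop:boot}
The map $\xi\mapsto\xi\Phi$ induces an isomorphism $T(J)/T(\Phi)\cong K/K^+$.
\end{prop}

\begin{proof}
Let $\der_J=\{\xi\in\der\mid\xi(J)\subseteq J\}$. A derivation $\xi$ lies in $\der_J$ if and only if all $\xi(D_a\Phi)$ lie in $J$. By Lemma \ref{lem:der}(2), this means that all $D_a(\xi\Phi)$ lie in $J$. In that case $\xi\Phi\in\pi(\fm)$ has no linear term, because $J\subseteq\fm$. Thus $\xi\in\der_J$ if and only if $\xi\Phi\in V$.

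By Lemma \ref{lem:der}(1), the map $\xi\mapsto\xi\Phi$ therefore sends $\der_J$ onto $K$. Moreover, $\xi\Phi\in\pi(\fm J)$ if and only if $(\xi-\eta)\Phi=0$ for some $\eta\in\der^+$, that is, if and only if $\xi(0)\in T(\Phi)$. So the two surjections $\der_J\to K/K^+$ and $\der_J\to T(J)/T(\Phi)$ have the same kernel.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

(1) The condition is necessary by \eqref{eq:chain}. Conversely, lift $\gamma$ to $H\in\cG$ by Lemma \ref{lem:lift}. Then $J(H\Phi)=J(\Psi)$ and $H\Phi-\Psi\in\pi(\fm J(\Psi))$. Now apply Proposition \ref{prop:line} to the ideal $J(\Psi)$.

(2) Let $\mathcal A=(\Phi+K)/K^+\subseteq V/K^+$. By Proposition \ref{prop:boot} this affine space has dimension $\delta(\Phi)$. Put $U_\Phi=U\cap(\Phi+K)$, and let $\Omega$ be its image in $\mathcal A$. Choose a complement $K'$ of $K^+$ in $K$. For each $\Psi\in U_\Phi$ the projection $\Psi+K'\to\mathcal A$ is an affine isomorphism, so Lemma \ref{lem:open} shows that $\Omega$ is open. The stabilizer of $[\Phi]$ in $\cG_J$ preserves $\Phi+K$ and $U_\Phi$. By Proposition \ref{prop:finite} it acts on $\mathcal A$ through a finite group $\Pi$.

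Every element of $U_\Phi$ is Jacobi equivalent to $\Phi$. By Lemma \ref{lem:lift} and \eqref{eq:chain}, every potential Jacobi equivalent to $\Phi$ is right equivalent to an element of $U_\Phi$. Let $\Psi,\Psi'\in U_\Phi$. If $H\Psi=\Psi'$ with $H\in\cG$, then $H$ preserves $J$ and $[\Phi]$, so the images of $\Psi$ and $\Psi'$ lie in one $\Pi$-orbit. Conversely, if they lie in one $\Pi$-orbit, then $H\Psi-\Psi'\in K^+$ for some $H\in\cG_J$. By Proposition \ref{prop:line}, $\Psi$ and $\Psi'$ are then right equivalent. \qed

\medskip
The same argument decides when the Jacobi algebra suffices by itself.

\begin{corollary}\label{cor:alone}
The potentials whose Jacobi algebra is isomorphic to $\Lm(\Phi)$ as an $l$-algebra form one right equivalence class if $V\subseteq\pi(\fm J)$, and infinitely many otherwise.
\end{corollary}

\begin{proof}
As above, these classes correspond to the $\cG_J$-orbits on the image of $U$ in $V/K^+$. The orbits are finite by Proposition \ref{prop:finite}. If $V=K^+$, the image is a point. Otherwise it contains a nonempty open subset of a line, by Lemma \ref{lem:open}.
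\end{proof}

\subsection{Jacobi algebras that are finite over their center}

Step 1 of the next proof adapts Zariski's lemma on derivations of complete local rings \cite{Zar}. Step 3 is in the spirit of Van den Bergh's description of complete $2$-Calabi--Yau algebras \cite{VdB}, although no Calabi--Yau property is assumed.

\begin{prop}\label{prop:center}
Let $Q$ be connected, let $\Phi$ have order $\geq3$, and put $J=J(\Phi)$. Suppose that $\Lm=F/J$ is finite over its center and that $T(J)\neq0$. Then there is $H\in\cG$ such that $H(J)$ is generated by linear combinations of paths of length two.
\end{prop}

\begin{proof}
We may change coordinates by elements of $\cG$ at any stage.

\smallskip\noindent\emph{Step 1: splitting off a central variable.}
Let $Z$ be the center of $\Lm$ and let $Z^+=Z\cap(\fm/J)$. A central element commutes with the arrows modulo $\fm^2\supseteq J$, and $Q$ is connected. Hence $Z=k\oplus Z^+$, and $\Lm/Z^+\Lm$ is finite dimensional.

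Take $\xi\in\der$ with $\xi(J)\subseteq J$ and $\xi(0)\neq0$. The induced derivation of $\Lm$ preserves $Z$. By Lemma \ref{lem:finite} it does not preserve $Z^+\Lm$. So there is $z\in Z^+$ such that $\xi(z)$ is a central unit. Replacing $\xi$ by a lift of $\xi(z)^{-1}\xi$, we may assume that $\xi(z)=1$ in $\Lm$.

Lift $z$ to an element $\sum_iz_i$ with $z_i\in e_i\fm e_i$, still denoted by $z$. Since $\xi(z_i)\equiv e_i\bmod J$, we have $z_i\notin\fm^2$. After a change of coordinates, each $z_i$ is a loop of $Q$. Subtracting from $\xi$ a derivation with values in $J$, we arrange that $\xi(z_i)=e_i$ in $F$. Let $Q'$ be $Q$ with the loops $z_i$ removed. Let $F'\subseteq F$ be its complete path algebra, with arrow ideal $\fn$. The operator
\[
\sigma(f)=\sum_{n\geq0}\frac{(-z)^n}{n!}\,\xi^n(f)
\]
satisfies $\xi\sigma=0$, and it preserves $J$ and each $e_iFe_j$. For $a\in Q_1'$ we have $\sigma(a)-a\in kz_{s(a)}+\fm^2$. Taking the $z_i$ and the $\sigma(a)$ as new arrows, we may assume that $\xi(F')=0$.

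The ideal $J$ contains the commutators $[z,a]$, $a\in Q'_1$. The quotient of $F$ by the ideal they generate is $F'[[z]]$. There $\xi$ acts as $d/dz$ and $\sigma$ as evaluation at $z=0$. The image of $J$ is stable under both operators, so it equals $I[[z]]$ with $I=J\cap F'\subseteq\fn^2$. Therefore $J$ is generated by $I$ and the $[z,a]$.

\smallskip\noindent\emph{Step 2: the generators of $I$.}
The ideal $J$ is homogeneous for the $z$-degree, which counts the letters $z_i$. The $[z,a]$, $a\in Q'_1$, are linearly independent modulo $\fm^3\supseteq\fm J+J\fm$. Writing $R$ for their span and $\ol I=I/(\fn I+I\fn)$, we get
\[
\ol J=\ol I\oplus R.
\]
The $R$-component of an element of $J$ is the sum of its terms of length two and $z$-degree one.

The part of $\Phi$ of $z$-degree one is $\pi(zr)$ for some $r\in\bigoplus_ie_i\fn^2e_i$. Let $\omega=\sum_{a,b\in Q'_1}\omega_{ab}\,ab$ be the quadratic part of $r$, where $\omega_{ab}=0$ unless $ab$ is a cycle. We compute the classes in $\ol J$ of the derivatives of $\Phi$, using the fact that $R$ maps to zero in $F'[[z]]$.
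\begin{itemize}
\item The $\ol I$-component of $D_{z_i}\Phi$ is $e_ir$. Its $R$-component comes from cubic terms $z_i^2y_i$, where $y_i$ is a combination of loops of $Q'$ at $i$, and it equals $z_iy_i+y_iz_i$. This lies in $R$ only if $y_i=0$.
\item For $a\in Q'_1$, the $R$-component of $D_a\Phi$ is $\sum_b(\omega_{ab}\,bz+\omega_{ba}\,zb)$. Hence $\omega_{ab}=-\omega_{ba}$, and the component equals $\sum_b\omega_{ba}[z,b]$.
\end{itemize}
The derivatives span $\ol J$. So the skew-symmetric matrix $(\omega_{ab})$ is invertible. A linear combination of the derivatives with zero $R$-component then involves only the $D_{z_i}\Phi$, so the $e_ir$ span $\ol I$. As in Lemma \ref{lem:open}, it follows that $r$ generates $I$. Finally, $D_a\pi(zr)$ is the part of $D_a\Phi$ of $z$-degree one, so it lies in $J$. Its image in $F'[[z]]$ is $zD_a\pi(r)$. We have shown:
\begin{equation}\label{eq:star}
\text{$I$ has a generator $r\in\textstyle\bigoplus_ie_iF'e_i$ with $r\equiv\omega\bmod\fn^3$ and $D_a\pi(r)\in I$ for all $a\in Q_1'$.}
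\end{equation}
By \eqref{eq:chain}, this property is preserved by automorphisms of $F'$ that are the identity modulo $\fn^2$. If $Q'$ has no arrows, then $J=0$ and we are done. Otherwise every node meets an arrow of $Q'$, and $e_i\omega\neq0$ for all $i$ because $(\omega_{ab})$ is invertible and skew-symmetric.

\smallskip\noindent\emph{Step 3: removing the higher terms.}
Let $d\geq3$. Suppose that $I$ satisfies \eqref{eq:star} and has a generator $\rho\in\bigoplus_ie_iF'e_i$ with $\rho\equiv\omega\bmod\fn^d$. For $d=3$ we may take $\rho=r$. Let $h$ be the component of $\rho$ of length $d$.

The $e_i\rho$ span $\ol I$. Comparing quadratic parts gives $r-\rho\in\fn I+I\fn$. Also $\pi(\fn I)=\pi(\fn\rho)$, since the right hand side is closed and dense in the left. So $\pi(r)=\pi(\rho+u\rho)$ for some $u\in\fn$, and the component of $\pi(r)$ of length $d$ is
\[
\Theta=\pi(h+u_{d-2}\,\omega),
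\]
where $u_{d-2}$ is the component of $u$ of length $d-2$. Now $D_a\Theta$ is the component of length $d-1$ of $D_a\pi(r)\in I\subseteq(\omega)+\fn^d$. As the ideal $(\omega)$ is homogeneous, $D_a\Theta\in(\omega)$. Euler's formula $d\cdot\Theta=\sum_a\pi(aD_a\Theta)$ gives $\Theta\in\pi(\fn\omega)$, and thus $\pi(h)\in\pi(\fn\omega)$. We can therefore write
\[
h=v\omega+\sum_{a\in Q'_1}[a,f_a],
\]
with $v\in\bigoplus_ie_iF'e_i$ homogeneous of length $d-2$ and $f_a\in e_{t(a)}F'e_{s(a)}$ homogeneous of length $d-1$.

Solve the linear system $\sum_b\omega_{ab}\,g_b=-f_a$. The matrix pairs arrows $i\to j$ only with arrows $j\to i$, so $g_b\in e_{s(b)}\fn^{d-1}e_{t(b)}$. Let $H_d$ be the automorphism $b\mapsto b+g_b$ of $F'$. By skew-symmetry, and since $2d-2\geq d+1$,
\[
H_d(\omega)\equiv\omega+\sum_{a,b}\omega_{ab}[a,g_b]=\omega-\sum_a[a,f_a]\mod\fn^{d+1}.
\]
Hence $H_d(I)$ has the generator $H_d((1-v)\rho)\equiv\omega\bmod\fn^{d+1}$. It still satisfies \eqref{eq:star}, so the construction can be repeated with $d+1$.

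Since $H_d$ is the identity modulo $\fn^{d-1}$, the products $H_d\cdots H_3$ converge to an automorphism $H$ of $F'$. It satisfies $H(I)+\fn^n=(\omega)+\fn^n$ for all $n$, so $H(I)=(\omega)$. Extend $H$ to $F$ by $H(z_i)=z_i$. The extension preserves the ideal generated by the $[z,a]$, which is also generated by $[z,F']$. Thus $H(J)$ is generated by $\omega$ and the $[z,a]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:classes}}

(a) Let $I\subseteq\fm$ be the ideal generated by $J$ and $[F,F]$. It has finite codimension, and it is preserved by every derivation that preserves $J$. By Lemma \ref{lem:finite}, $T(J)=0$. If $Q$ has no loops, then $a=[e_{s(a)},a]$ for every arrow $a$, so $I=\fm$ and the hypothesis holds.

(c) Let $m_a>0$ be the weights. Let $\Theta\in V$, and let $\Theta_d$ be its component of weight $d>0$. Then $D_a\Theta_d$ is a homogeneous component of $D_a\Theta$, so it lies in $J$. Hence
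\[
d\cdot\Theta_d=\sum_am_a\,\pi(aD_a\Theta_d)\in\pi(\fm J).
\]
As $\pi(\fm J)$ is closed, $V\subseteq\pi(\fm J)$. Now $\delta(\Phi)=0$ by Proposition \ref{prop:boot}, and the last assertion of the theorem follows from Corollary \ref{cor:alone}.

(b) The defect is invariant under $\cG$ and additive over the connected components of $Q$. The hypothesis passes to the components, so we may assume that $Q$ is connected. If $T(J)=0$, then $\delta(\Phi)=0$. Otherwise Proposition \ref{prop:center} reduces us to (c). \qed

\section{The quivers on which the theorem always holds}\label{sec:quivers}

In this section we construct potentials of positive defect. Since $\Phi\in V$, Lemma \ref{lem:der}(1) and Proposition \ref{prop:boot} give the following test:
\begin{equation}\label{eq:test}
\text{if $\Phi\in\der\cdot\Phi$ and $\Phi\notin\der^+\cdot\Phi$, then $\delta(\Phi)>0$.}
\end{equation}
In this situation the potentials $\lambda\Phi$, $\lambda\in k^\times$, have the same Jacobi algebra and class zero. By Proposition \ref{prop:finite} they lie in infinitely many right equivalence classes.

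With three loops one can argue by abelianization, in the manner of \cite{GH}.

\begin{example}
Let $F=k\lgg x,y,z\rgg$, $h=y^5+y^2z^2+z^5$, and
\[
\Phi=\pi\big(x[y,z]+(1+x)h\big).
\]
The initial forms of the derivatives of $\Phi$ are the three commutators. So the associated graded algebra of $\Lm(\Phi)$ is a quotient of $k[x,y,z]$, and $\Lm(\Phi)$ is noetherian. The derivation $\xi$ with $\xi(x)=1+x$ and $\xi(y)=\xi(z)=0$ satisfies $\xi\Phi=\Phi$.

Suppose that $\eta\Phi=\Phi$ with $\eta\in\der^+$. Abelianizing and setting $x=0$, we get $h\in(h_y,h_z)$ in $k[[y,z]]$. This is false: the continuous functional with values $5,-2,-2$ on $y^2z^2,y^5,z^5$, and zero on the other monomials, kills $(h_y,h_z)$ but not $h$. Hence $\delta(\Phi)>0$. In Theorem \ref{thm:classes}(b), finiteness over the center therefore cannot be replaced by noetherianity.
\end{example}

For the classification of quivers we need an example in two variables. Here the obstruction is invisible in the abelianization.

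\begin{prop}\label{prop:twoloops}
Let $F=k\lgg x,y\rgg$ and
\[
\phi(x,y)=[y,[y,x]]^2+\big(y[y,x]y\big)^2+(1+x)^2y^{11}.
\]
The potential $\Phi=\pi(\phi)$ satisfies $\xi\Phi=2\Phi$, where $\xi(x)=1+x$ and $\xi(y)=0$. However, $\Phi\notin\der^+\cdot\Phi$.
\end{prop}

\begin{proof}
The first claim follows from $\xi([y,x])=[y,x]$ and $\xi(1+x)=1+x$.

For $p=\sum p_{ij}\alpha^i\beta^j\in k[[\alpha,\beta]]$, put $x_p=\sum p_{ij}\,y^ixy^j$ and $\tilde p(\alpha,\beta)=p(\beta,\alpha)$. Define a continuous linear map $\kappa:F_\cy\to k[[\alpha,\beta]]$ by
\[
\kappa\,\pi(xy^ixy^j)=\tfrac12(\alpha^i\beta^j+\alpha^j\beta^i),
\]
and by zero on the cycles whose degree in $x$ is not two. Then $\kappa\,\pi(x_px_q)=\frac12(p\tilde q+\tilde pq)$.

Write $\Phi=\Phi'+\Phi''$ with $\Phi''=\pi((1+x)^2y^{11})$. Since $[y,[y,x]]=x_{(\alpha-\beta)^2}$ and $y[y,x]y=x_{\alpha\beta(\alpha-\beta)}$, we have
\[
G:=\kappa(\Phi')=(\alpha-\beta)^2(\alpha-\beta+\alpha\beta)(\alpha-\beta-\alpha\beta).
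\]

Suppose that $\eta\Phi=\Phi$ with $\eta\in\der^+$. Let $g(y)$ and $v(y)$ be the parts of $\eta(x)$ and $\eta(y)$ of degree zero in $x$. They have no constant terms. Let $x_u$ be the part of $\eta(x)$ of degree one in $x$. In degree zero in $x$, the equation $\eta\Phi=\Phi$ reads $11vy^{10}+2gy^{11}=y^{11}$. Thus $v(y)=\frac1{11}y+O(y^2)$.

Put $\partial=v(\alpha)\partial_\alpha+v(\beta)\partial_\beta$. The part of $\eta$ that preserves the degree in $x$ sends $x_p$ to $x_{up+\partial p}$. Therefore
\[
\kappa(\eta\Phi')=(u+\tilde u)G+\partial G.
\]
Both $\Phi''$ and $\eta\Phi''$ lie in $\pi(\fm^{11})$, which $\kappa$ maps into $(\alpha,\beta)^9$. Applying $\kappa$ to $\eta\Phi=\Phi$, we obtain
\begin{equation}\label{eq:G}
\partial G\in(G)+(\alpha,\beta)^9.
\end{equation}
Substitute $\alpha=\beta/(1-\beta)$, so that $\alpha-\beta=\alpha\beta=\beta^2+O(\beta^3)$. Then $G$ becomes zero, while $\partial G$ becomes
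\[
(\alpha-\beta)^2(\alpha-\beta+\alpha\beta)\big((1-\beta)v(\alpha)-(1+\alpha)v(\beta)\big).
\]
The last factor is $-\frac1{11}\beta^2+O(\beta^3)$, whatever the higher coefficients of $v$ are. So the product is $-\frac2{11}\beta^8+O(\beta^9)$, which contradicts \eqref{eq:G}.
\end{proof}

\begin{theorem}\label{thm:quivers}
For a finite quiver $Q$ the following statements are equivalent:
\begin{enumerate}
\item[(1)] Every potential on $Q$ has the Mather--Yau property.
\item[(2)] Every polynomial potential of order $\geq3$ on $Q$ has the Mather--Yau property.
\item[(3)] No loop of $Q$ shares a node with another simple cycle.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Suppose that (3) fails. Let $x$ be a loop at $i$, and let $c\neq x$ be a simple cycle based at $i$. Put $\Phi=\pi(\phi(x,c))$, where $\phi$ is as in Proposition \ref{prop:twoloops} and $1$ is read as $e_i$. The derivation that sends $x$ to $e_i+x$ and kills the other arrows sends $\Phi$ to $2\Phi$.

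Suppose that $\eta\Phi=\Phi$ with $\eta\in\der^+$. Setting all other arrows equal to zero, we get the same equation on the subquiver formed by $x$ and $c$. Let $F^\circ$ be the complete path algebra of this subquiver. The derivation restricts to $e_iF^\circ e_i=k\lgg x,c\rgg$ and preserves its maximal ideal. Distinct cyclic words in $x,c$ give distinct cycles up to rotation, so $k\lgg x,c\rgg_\cy\to F^\circ_\cy$ is injective. This contradicts Proposition \ref{prop:twoloops}. By \eqref{eq:test} and Theorem \ref{thm:main}, (2) fails.

Now assume (3). Let $\Phi$ be a potential, and let $\xi\in\der$ preserve $J=J(\Phi)$. Write $\xi(0)=(c_x)_{x\in L}$. If $x$ is a loop at $i$, then the only cycles through $i$ are the powers of $x$. So $e_iFe_i=k[[x]]$, and $e_iJe_i$ is a proper $\xi$-stable ideal of this ring containing $D_x\Phi$. If $c_x\neq0$, then $\xi$ lowers the order of every nonzero element of $xk[[x]]$ by one. In that case $e_iJe_i=0$ and $D_x\Phi=0$. Consequently $\Phi$ is killed by the derivation that sends each loop $x$ to $c_xe_{s(x)}$ and the other arrows to zero. Thus $\xi(0)\in T(\Phi)$ and $\delta(\Phi)=0$, and (1) follows from Theorem \ref{thm:main}.
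\end{proof}

\section{Rigidity and non-rigidity of complete Ginzburg dg-algebras}\label{sec:ginzburg}

We recall the construction from \cite{Ginz,KY}. Add to $Q$ an arrow $\theta_a:t(a)\to s(a)$ of degree $-1$ for each $a\in Q_1$, and a loop $t_i$ of degree $-2$ at each node $i$. The \emph{complete Ginzburg dg-algebra} $\hD(Q,\Phi)$ is the path algebra of this graded quiver, completed in each degree, with the continuous differential given by
\[
\fd a=0,\qquad\fd\theta_a=D_a\Phi,\qquad\fd t_i=\sum_{s(a)=i}a\theta_a-\sum_{t(a)=i}\theta_aa.
\]
Its degree zero part is $F$, and $\fd(\hD^{-1})=J(\Phi)$. Every $H\in\cG$ extends to a dg-$l$-algebra isomorphism $\hD(Q,\Phi)\to\hD(Q,H\Phi)$ fixing all $t_i$. This is \cite[Lemma 2.9]{KY}; see also the proof of \cite[Theorem 4.3]{HZ}, where this step uses no finiteness assumption. Theorem \ref{thm:main} therefore gives the following.

\begin{corollary}\label{cor:ginzburg}
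Suppose that $\delta(\Phi)=0$, as in all cases of Theorem \ref{thm:classes}. If $\Psi$ is Jacobi equivalent to $\Phi$, then there is a dg-$l$-algebra isomorphism $\hD(Q,\Phi)\to\hD(Q,\Psi)$ fixing all $t_i$.
\end{corollary}

The potentials $\lambda\Phi$ of Section \ref{sec:quivers} have isomorphic Ginzburg dg-algebras, as one sees by rescaling the $\theta_a$ and the $t_i$. So a different example is needed for the next theorem.

\begin{theorem}\label{thm:ginzburg}
There are a connected quiver $Q$ and polynomial potentials $\Phi_\lambda$, $\lambda\in k^\times$, of order $3$ with the following properties:
\begin{enumerate}
\item[(1)] The ideal $J=J(\Phi_\lambda)$ and the class $[\Phi_\lambda]$ do not depend on $\lambda$.
\item[(2)] $\dim F/(J+\fm^n)=O(n)$.
\item[(3)] For each $\lambda$ there are only finitely many $\mu$ such that $\hD(Q,\Phi_\lambda)\cong\hD(Q,\Phi_\mu)$ as dg-$l$-algebras.
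\end{enumerate}
\end{theorem}

We first extract a necessary condition from an isomorphism of Ginzburg dg-algebras.

\begin{lemma}\label{lem:dg}
Let $Q$ be connected, and let $\Phi,\Psi$ be potentials of order $\geq3$ with $J=J(\Phi)\neq0$. If $\hD(Q,\Psi)\cong\hD(Q,\Phi)$ as dg-$l$-algebras, then there are $H\in\cG$ and $u\in k^\times$ such that $J(H\Psi)=J$ and
\[
D_a(H\Psi-u\Phi)\in\fm J+J\fm\qquad\text{for all }a\in Q_1.
\]
\end{lemma}

\begin{proof}
Let $H\in\cG$ be the degree zero part of the isomorphism. Composing with the extension of $H^{-1}$, we get an isomorphism $\Gamma:\hD(Q,H\Psi)\to\hD(Q,\Phi)$ that is the identity on $F$. In particular $J(H\Psi)=J$.

Let $\theta_a'$ and $u_it_i$ be the parts of $\Gamma(\theta_a)$ and $\Gamma(t_i)$ of path length one. As $\Phi$ has order $\geq3$, the differential raises path length. The terms of length two in $\Gamma(\fd t_i)=\fd\Gamma(t_i)$ give
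\[
\sum_{s(a)=i}a\theta'_a-\sum_{t(a)=i}\theta'_aa=u_i\Big(\sum_{s(a)=i}a\theta_a-\sum_{t(a)=i}\theta_aa\Big).
\]
So $\theta'_a=u_{s(a)}\theta_a=u_{t(a)}\theta_a$. Since $Q$ is connected, all $u_i$ are equal to one scalar $u$. Thus $\Gamma(\theta_a)-u\theta_a\in\fm\hD^{-1}+\hD^{-1}\fm$. Applying $\fd$ gives $D_a(H\Psi)-uD_a\Phi\in\fm J+J\fm$. Finally $u\neq0$, because the $D_a(H\Psi)$ span $\ol J\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ginzburg}]
Let $\Delta$ be the quiver with nodes $p,q,0,1,\infty$, arrows
\[
c_1,c_2:p\to q,\qquad a_\nu:\nu\to p,\qquad b_\nu:q\to\nu\qquad(\nu=0,1,\infty),
\]
a loop $y$ at the node $0$, and a loop $x$ at the node $1$. Put $w_{\nu j}=a_\nu c_jb_\nu$ and
\[
\Xi=\pi\big(w_{01}+yw_{02}+y^3+w_{11}+(1+x)w_{12}+w_{\infty2}\big).
\]
The cyclic derivatives of $\Xi$ are as follows:
\begin{equation}\label{eq:relations}
\begin{array}{ll@{\qquad}ll}
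D_{a_0}:&c_1b_0+c_2b_0y,& D_{b_0}:&a_0c_1+ya_0c_2,\\
D_{a_1}:&c_1b_1+c_2b_1(1+x),& D_{b_1}:&a_1c_1+(1+x)a_1c_2,\\
D_{a_\infty}:&c_2b_\infty,& D_{b_\infty}:&a_\infty c_2,\\
D_{c_1}:&b_0a_0+b_1a_1,& D_{c_2}:&b_0ya_0+b_1(1+x)a_1+b_\infty a_\infty,\\
D_y:&w_{02}+3y^2,& D_x:&w_{12}.
\end{array}
\end{equation}
Let $(\Delta',\Xi')$ be a second copy, with the loop $x$ deleted. Its derivatives are obtained from \eqref{eq:relations} by setting $x=0$ and omitting $D_x$. Let $Q$ be the disjoint union of $\Delta$ and $\Delta'$, with one further arrow from the node $p$ of $\Delta$ to the node $p$ of $\Delta'$. Set
\[
\Phi_\lambda=\lambda\,\Xi+\Xi'.
\]

(1) Clearly $J$ does not depend on $\lambda$. Define $\xi\in\der$ on $\Delta$ by
\[
x\mapsto e_1+x,\quad y\mapsto y,\quad c_1\mapsto c_1,\quad a_0\mapsto2a_0,\quad a_1\mapsto2a_1,\quad a_\infty\mapsto3a_\infty,
\]
and by zero on all other arrows of $Q$. Then $\xi\Phi_1=3\,\Xi$. So $\Xi\in\pi(J)$, and $[\Phi_\lambda]$ is the class of $\Xi'$ for every $\lambda$.

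(2) We compute in $F/J$, in either copy. First, $a_\nu c_jb_{\nu'}=0$ whenever $\nu\neq\nu'$. If one of $\nu,\nu'$ is $\infty$, this is immediate from the first three rows of \eqref{eq:relations}. For $f=a_0c_2b_1$ we have $yf=-a_0c_1b_1=f(1+x)$. So $f=yf-fx$ lies in every power of the radical, and $f=a_0c_1b_1=0$. The case $(\nu,\nu')=(1,0)$ is symmetric.

By the fourth row, each $b_\nu a_\nu$ is a combination of paths starting with some $b_{\nu'}$, $\nu'\neq\nu$. Hence $w_{\nu j}w_{\nu j'}=0$ for all $\nu,j,j'$. At the node $0$ we have $w_{02}=-3y^2$ and $w_{01}=3y^3$, so $y^4=0$. At the node $1$ of $\Delta$ we have $w_{12}=w_{11}=0$.

It follows that, apart from the powers of $x$, each copy contains only finitely many nonzero paths with both ends in $\{0,1,\infty\}$. A path in one copy that avoids these nodes has length at most one, and a path of $Q$ uses the connecting arrow at most once. So, with finitely many exceptions, every nonzero path has the form $vx^nv'$, with $v,v'$ in a fixed finite set. This proves (2).

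(3) Define a continuous functional $\chi$ on $F_\cy$ by the following values on cycles of $\Delta$, and by zero on all cycles that are not rotations of these:
\[
\begin{array}{c|ccccccc}
w&w_{01}&w_{02}&w_{11}&w_{12}&w_{\infty1}&yw_{02}&y^3\\\hline
\chi(w)&1&-1&-1&1&1&-1&1/3
\end{array}
\]
Define $\chi'$ in the same way on $\Delta'$. Then $\chi(\Phi_\mu)=\mu/3$ and $\chi'(\Phi_\mu)=1/3$. We prove two claims for $\chi$. No cycle in the table involves $x$, so the same proofs apply to $\chi'$.

\smallskip
\emph{Claim 1: $\chi$ vanishes on $\pi(\fm J)$.} By Lemma \ref{lem:der}(1), it suffices to check that $\chi\pi(hD_a\Xi)=0$ for each arrow $a$ of $\Delta$ and each path $h$ of positive length parallel to $a$. The cycles in the table have length at most four, so only paths $h$ of length one or two matter. Those of length two are $ya_0$, $b_0y$, $xa_1$, $b_1x$, $y^2$ and $x^2$, and they produce no cycle of the table. Neither do $h=a_\infty$, $b_\infty$ or $x$. The remaining cases are:
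\[
\begin{array}{ll}
h=a=a_0\text{ or }b_0:&\chi(w_{01})+\chi(yw_{02})=0,\\
h=a=a_1\text{ or }b_1:&\chi(w_{11})+\chi(w_{12})=0,\\
h=a=y:&\chi(yw_{02})+3\chi(y^3)=0,\\
a=c_1,\ h=c_j:&\chi(w_{0j})+\chi(w_{1j})=0\quad(j=1,2),\\
a=c_2,\ h=c_j:&\chi(yw_{0j})+\chi(w_{1j})+\chi(w_{\infty j})=0\quad(j=1,2).
\end{array}
\]

\emph{Claim 2: if $\Theta\in\cP$ and all $D_a\Theta$ lie in $\fm J+J\fm$, then $\chi(\Theta)=0$.} Since $\fm J+J\fm\subseteq\fm^3$, the potential $\Theta$ has no cubic terms. The coefficient of $yw_{02}$ in $\Theta$ equals the coefficient of $a_0c_2b_0$ in $D_y\Theta$. By \eqref{eq:relations}, the paths $a_0c_2$ and $c_2b_0$ have coefficient zero in every element of $J$. So $a_0c_2b_0$ has coefficient zero in every element of $\fm J+J\fm$. The claim follows.

\smallskip
Now suppose that $\hD(Q,\Phi_\lambda)\cong\hD(Q,\Phi_\mu)$. By Lemma \ref{lem:dg} and Claim 2, there are $H\in\cG_J$ and $u\in k^\times$ with $\chi(H\Phi_\lambda)=u\mu/3$ and $\chi'(H\Phi_\lambda)=u/3$. Thus
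\[
\mu=\chi(H\Phi_\lambda)/\chi'(H\Phi_\lambda).
\]
By Claim 1, the right hand side depends only on the image of $H\Phi_\lambda$ in $V/K^+$. By Proposition \ref{prop:finite}, for fixed $\lambda$ there are only finitely many such images.
\end{proof}

\end{document}
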